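\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\one}{\mathbf{1}}
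\newcommand{\lr}[1]{{\langle #1\rangle}}
\newcommand{\sdiff}{\operatorname{s}^{\mathrm{diff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ob}{ob}

\title{Differential signature and moduli of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every derivation of the ground field extends to a normal singularity of characteristic zero with positive differential signature. It follows that only countably many normal complex singularities that are isolated or graded have positive differential signature, and that all of them are defined over the algebraic numbers. The same conclusion holds for arbitrary singularities that are direct summands of regular rings. No finite generation hypothesis on the ring of differential operators is needed.
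\end{abstract}

\maketitle

\section{Introduction}

The differential signature $\sdiff(R)$ of a local ring measures how many differential operators of a given order can send a function to a unit. It was introduced by Brenner, Jeffries, and N\'u\~nez-Betancourt \cite{BJNB} as an analogue of F-signature that makes sense in characteristic zero. Carvajal-Rojas, Schwede, and Tucker \cite{CRST} had bounded the local \'etale fundamental group of a strongly F-regular singularity by the reciprocal of its F-signature, and Jeffries and Smirnov \cite{JS} proved the corresponding bound for differential signature. The latter bound has content only when $\sdiff(R)>0$, so one would like to know which singularities satisfy this condition.

The hope expressed in \cite{JS} was that all Kawamata log-terminal (KLT) singularities do. There is good evidence on the side of F-signature. An F-pure ring of positive characteristic has positive differential signature exactly when it is strongly F-regular \cite{BJNB}, and Ajit and Apsley \cite{AA} recently showed that the F-signatures of the reductions of a KLT singularity stay away from zero. In characteristic zero, the differential signature is positive for direct summands of regular rings \cite{BJNB}. However, Mallory \cite{Mallory} showed that the cone over a smooth cubic surface is not a simple module over its ring of differential operators, so its differential signature is zero. His argument, and the further examples provided by the work of H\"oring, Liu, and Shao \cite{HLS}, rest on computations with the tangent bundles of particular Fano varieties.

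We prove that there is a general obstruction, of a different kind: positive differential signature is incompatible with moduli. The algebraic form of this statement is our main result.

\begin{theoremx}[Theorem~\ref{main}]
Let $R$ be the local ring of a closed point of a normal variety over an algebraically closed field $K$ of characteristic zero. If $\sdiff(R)>0$, then every derivation of $K$ extends to a derivation of $R$.
\end{theoremx}

A derivation of $K$ moves the coefficients of the equations of $R$. An extension to $R$ undoes this motion by a change of coordinates. Integrating gives the following.

\begin{theoremx}[Theorem~\ref{descent}]
Let $(X,x)$ be a normal complex algebraic singularity with positive differential signature. If $(X,x)$ is isolated, or is the vertex of a graded ring, then it is analytically isomorphic to a singularity defined over $\Qbar$. In particular, there are only countably many such singularities.
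\end{theoremx}

Thus the differential signature vanishes on the cone over any normal projective variety that is not defined over $\Qbar$. This includes the very general member of every family of Fano varieties with nontrivial moduli, in every dimension.

Our second application does not mention differential operators. Direct summands of regular rings are Cohen--Macaulay \cite{HR}, have rational singularities \cite{Boutot}, and are of KLT type \cite{Zhuang}. Singularities with all of these properties come in continuous families. By contrast, Luna's slice theorem \cite{Luna} shows that reductive quotients of smooth varieties have only countably many singularities. We show that this feature of quotients follows from the splitting alone.

\begin{theoremx}[Theorem~\ref{summands}]
Let $R\subseteq S$ be finitely generated $\CC$-algebras, with $R$ a domain and $S$ regular, such that $R$ is a direct summand of $S$. Then the closed points of $\Spec(R)$ have only finitely many analytic types, and each type is defined over $\Qbar$. Hence only countably many singularities occur on direct summands of regular rings.
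\end{theoremx}

The closest result that we know concerns symplectic singularities, which are countable by Namikawa's finiteness theorem \cite{Namikawa} and the solution of Kaledin's conjecture by Xu and Zhuang \cite{XZ}. One could try to apply it to the spectrum of the graded ring of differential operators of $R$. We avoid this ring, and need to know neither that it is finitely generated nor what its singularities are.

Instead, we start from the fact that a derivation of $K$ always extends after multiplication by some nonzero $g\in R$. Positive differential signature makes it possible to cancel $g$ with differential operators, but the result has high order, like the heat operators of Welters and Hitchin \cite{Welters,Hitchin}. To recover a derivation we reduce modulo $p$, where differential operators form an Azumaya algebra over the cotangent bundle \cite{BMR}, and take the linear part of a reduced trace. Passing from operators to functions on the cotangent bundle in this way is inspired by the work of Tsuchimoto \cite{Tsuchimoto} and of Belov-Kanel and Kontsevich \cite{BKK} on the Weyl algebra. The main difficulty is to find an operator whose trace is a unit. We obtain it from a simple module of dimension greater than $p^{d-1}$, where $d=\dim R$, using the relation between simple modules and Frobenius summands that underlies \cite{SVdB}.

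We do not settle the other problem that motivated \cite{JS}, the existence of a limit for the F-signatures of reductions modulo $p$. For a general non-isolated singularity we also obtain somewhat less than countability; see Remark~\ref{limits}.

\section{Differential signature and extension of derivations}

Throughout, $K$ is an algebraically closed field of characteristic zero, and $(R,\m)$ is the local ring of a closed point of a $K$-variety of dimension $d\geq 1$. We write $D^n_R$ for the $K$-linear differential operators on $R$ of order at most $n$.

\begin{definition}[\cite{BJNB}]
The \emph{differential powers} of $\m$ and the \emph{differential signature} of $R$ are
\[
\m^{\lr{n}}=\{f\in R \mid D^{n-1}_R\cdot f\subseteq \m\}
\qquad\text{and}\qquad
\sdiff(R)=\limsup_{n\to\infty}\frac{\ell(R/\m^{\lr{n}})}{n^d/d!}.
\]
\end{definition}

We use this definition through the following observation.

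\begin{lemma}\label{free}
Let $\m=(z_1,\dots,z_m)$ and $N=\ell(R/\m^{\lr{n+1}})$. There are monomials $f_1,\dots,f_N$ in the $z_i$, of degree at most $n$, such that the map
\[
D^n_R\to R^N,\qquad \delta\mapsto(\delta f_1,\dots,\delta f_N)
\]
is surjective.
\end{lemma}
\begin{proof}
Since $\m^{n+1}\subseteq\m^{\lr{n+1}}$, we may choose such monomials to be a basis of $R/\m^{\lr{n+1}}$. No nonzero $K$-linear combination of them is sent into $\m$ by all of $D^n_R$, so the map is onto modulo $\m$. It is $R$-linear, and Nakayama's lemma applies.
\end{proof}

\begin{definition}
Let $A$ be a ring and $B=A[z_1,\dots,z_m]/(F_1,\dots,F_l)$. Let $T$ be the cokernel of the Jacobian matrix $(\partial F_i/\partial z_j)\colon B^m\to B^l$. If $B'$ is a $B$-algebra and $\partial\colon A\to B'$ is a derivation, the \emph{obstruction class} $\ob(\partial)\in T\otimes_B B'$ is the class of $(F_1^\partial,\dots,F_l^\partial)$. Here $F_i^\partial$ is obtained by applying $\partial$ to the coefficients of $F_i$.
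\end{definition}

The class $\ob(\partial)$ depends $B'$-linearly on $\partial$. By the chain rule, $\partial$ extends to a derivation $B\to B'$ if and only if $\ob(\partial)=0$.

\begin{theorem}[Extension of derivations]\label{main}
If $R$ is normal and $\sdiff(R)>0$, then every derivation of $K$ extends to a derivation of $R$.
\end{theorem}

The next section is devoted to the proof. Normality and characteristic zero are both essential for the consequences that we draw, as we will see in Section~\ref{examples}.

\section{Proof of the extension theorem}

Write $R=B_\m$, where $B=K[z_1,\dots,z_m]/(F_1,\dots,F_l)$ is a normal domain and $\m=(z_1,\dots,z_m)$. Fix a Noether normalization $K[x_1,\dots,x_d]\subseteq B$ with all $x_i\in\m$. By hypothesis, there are $c>0$ and an infinite set $\cN\subseteq\NN$ such that
\[
N=\ell(R/\m^{\lr{n+1}})\geq cn^d\qquad\text{for } n\in\cN.
\]
For each $n\in\cN$, choose $f_1,\dots,f_N$ as in Lemma~\ref{free}. Finally, fix $\epsilon$ with
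\begin{equation}\label{epsilon}
0<\epsilon<\frac{c^2}{9\cdot 2^m}.
\end{equation}

Our first task is to replace $D_R$ by finitely many operators, which can then be reduced modulo $p$. Given operators $P_j$ and integers $n_j\geq1$ with $P_j$ of order at most $n_j$, we call a product $P_{j_1}\cdots P_{j_k}$ with $n_{j_1}+\dots+n_{j_k}=n$ an \emph{$n$-word}.

We use the following consequence of the theory of Newton--Okounkov bodies \cite[\S1]{KK}, \cite[\S\S2--3]{LM}. Let $\Gamma\subseteq\NN\times\NN^{e}$ be a semigroup containing $(1,0)$ whose slice $\Gamma_n$ lies in a box $[0,Cn]^e$ for every $n$. Then for every $\epsilon>0$ there is a finitely generated subsemigroup $\Gamma'$ with $\#\Gamma_n-\#\Gamma'_n\leq\epsilon n^e$ for $n\gg0$. Indeed, if $\Gamma$ does not have full rank, then $\#\Gamma_n=O(n^{e-1})$. Otherwise $\#\Gamma_n/n^e$ tends to the normalized volume of its Newton--Okounkov body, and the interior of this body is exhausted by the bodies of finitely generated subsemigroups that generate the same group.

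\begin{lemma}\label{words}
There are finitely many integers $n_j\geq 1$ and operators $P_j\in D^{n_j}_B$ with the following property. For all large $n\in\cN$, the vectors $(Wf_1,\dots,Wf_N)$, with $W$ an $n$-word, span a subspace of $(B/\m^{n+1})^N$ of codimension at most $\epsilon n^{2d}$.
\end{lemma}
\begin{proof}
Choose a closed point over $\m$ on a resolution of singularities, with regular parameters $y_1,\dots,y_d$, and let $v$ be the order of vanishing at this point. Since $R$ is analytically irreducible, Izumi's theorem \cite{Rees} gives an integer $C$ such that
\begin{equation}\label{izumi}
f\in R,\ v(f)>Cn\quad\Longrightarrow\quad f\in\m^{n+1}.
\end{equation}
Let $\partial_1,\dots,\partial_d$ be the derivations of the fraction field dual to $x_1,\dots,x_d$. They are combinations of the $\partial/\partial y_j$, so there is an integer $L\geq1$ with $v(\partial_if)>v(f)-L$ for all nonzero $f$ in the fraction field.

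Every $\delta\in D_R^n$ has a unique expression $\sum_{|\alpha|\leq n}b_\alpha\partial^\alpha$. Evaluating on the monomials $x^\alpha$ shows inductively that $b_\alpha\in R$. For $\delta\ne0$ set
\[
w(\delta)=\min_\alpha\,\big(v(b_\alpha)-L|\alpha|\big),
\qquad
\ini(\delta)=\sum \ini_v(b_\alpha)\,\eta^\alpha\in K[y,\eta],
\]
where the sum is over those $\alpha$ that attain the minimum. By the Leibniz rule and the choice of $L$, we have $\ini(\delta\delta')=\ini(\delta)\ini(\delta')$. Hence the lexicographic leading exponent $\nu(\delta)\in\NN^{2d}$ of $\ini(\delta)$ is additive on products, and
\[
\Gamma=\{(n,\nu(\delta)) \mid 0\neq\delta\in D^n_R,\ w(\delta)\leq Cn\}
\]
is a semigroup. It contains $(1,0)$, and its slice $\Gamma_n$ lies in $[0,(C+L)n]^{2d}$. Moreover, $\#\Gamma_n$ is the dimension of
\[
Q_n=D^n_R/\{\delta\in D^n_R\mid w(\delta)>Cn\},
\]
and operators with distinct values in $\Gamma_n$ are linearly independent in $Q_n$.

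Choose $\Gamma'$ as above, with generators $(n_j,\nu(P_j))$, where $n_j\geq1$. Multiplication by a unit of $R$ does not change $\nu$, so we may assume that $P_j\in D^{n_j}_B$. For large $n$, the $n$-words span a subspace of $Q_n$ of codimension at most $\epsilon n^{2d}$. Since $v(\delta f)\geq w(\delta)$ for $f\in R$, it follows from \eqref{izumi} and Lemma~\ref{free} that $Q_n$ surjects onto $(R/\m^{n+1})^N$. The claim follows.
\end{proof}

We now spread out. Lift each $P_j$ to a differential operator of the same order on $K[z]$ that preserves $(F_1,\dots,F_l)$. Choose a finitely generated subring $A\subseteq K$ over which the $F_i$, the $x_i$, and these lifts are defined, and set $B_A=A[z]/(F_1,\dots,F_l)$. After inverting one element, generic freeness and constructibility \cite[9.7.7, 9.9.4]{EGA} allow us to assume the following.
\begin{enumerate}
\item $A$ is finite, free, and \'etale over $A_0=\ZZ[t_1,\dots,t_r][1/h]$, with the $t_i$ algebraically independent.
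\item $B_A$ is flat over $A$, its geometric fibers are normal domains of dimension $d$, and it is generated over $A[x_1,\dots,x_d]$ by elements $e_1,\dots,e_\mu$. The $P_j$ act on $B_A$.
\item For each $i$, the module $T/B_A\cdot\ob(\partial/\partial t_i)$ is flat over $A$.
\item There is a polynomial $g\in A[x]$, nonzero modulo every maximal ideal of $A$, that kills every $\ob(\partial/\partial t_i)$.
\end{enumerate}
For (4), note that each $\partial/\partial t_i$ extends to the fraction field of $B_A$. The annihilator of its obstruction class is therefore a nonzero ideal, and this ideal meets $A[x]$ nontrivially.

Given a homomorphism $A\to k=\overline{\FF}_p$, we write $\Bb=B_A\otimes_Ak$, and we keep the notation $\m$ for the ideal $(z)$ of $\Bb$. We need a prime $p$ that is not much larger than $n$ and for which Lemma~\ref{words} survives. Such a prime is found by counting the prime factors of a determinant.

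\begin{lemma}\label{primes}
For all large $n\in\cN$ there are a prime $p$ with $n^{1+1/d}\leq p\leq 2n^{1+1/d}$ and a homomorphism $A\to k=\overline{\FF}_p$ such that the vectors $(Wf_1,\dots,Wf_N)$, with $W$ an $n$-word, span a subspace of $(\Bb/\m^{n+1})^N$ of codimension at most $2\epsilon n^{2d}$.
\end{lemma}
\begin{proof}
Let $C_n$ be the quotient of $(B_A/(z)^{n+1})^N$ by the $A$-span of these vectors. We must bound $\dim C_n\otimes_Ak$, and we know that $\dim C_n\otimes_AK\leq\epsilon n^{2d}$.

Fix generators of the ring $A$. Call an element of $A$, $A[x]$, or $A[z]$ \emph{small} if it is represented by an integer polynomial, in these generators and the variables, of degree $O(n)$ whose coefficients have absolute values summing to $n^{O(n)}$. The implied constants are independent of $n$. Applying the lift of $P_j$ to a polynomial of degree $O(n)$ raises its degree by $O(1)$ and multiplies the sum by $n^{O(1)}$. Thus each $Wf_i$ is small. Multiplication by $z_i$ on the generators $e_1,\dots,e_\mu$ is given by a fixed matrix over $A[x]$. Hence every small element of $A[z]$ can be written in $B_A$ as $\sum a_ie_i$ with small $a_i\in A[x]$.

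The $A$-module $B_A/(z)^{n+1}$ is generated by the $O(n^d)$ elements $x^\beta e_i$ with $|\beta|\leq n$. Its relations are the truncations of the multiples, by monomials in $x$, of a fixed set of $A[x]$-relations among the $e_i$ and of the expressions for the elements $z^\gamma e_i$ with $|\gamma|=n+1$. Since $N=O(n^d)$, we conclude that $C_n$ has a presentation with $O(n^{2d})$ generators and small entries.

Now view $C_n$ as an $A_0$-module by choosing a basis of $A$ over $A_0$, and clear denominators with a power $h^{O(n)}$. We obtain a presentation matrix over $\ZZ[t]$ with $O(n^{2d})$ rows, in which each entry has coefficient sum $n^{O(n)}$. Let $\rho$ be its rank and let $\Delta$ be a nonzero minor of size $\rho$. The coefficients of $\Delta$ have absolute value $n^{O(n^{2d+1})}$.

If the rank over $\FF_p(t)$ is less than $\rho-\epsilon n^{2d}$, then the Smith normal form over the discrete valuation ring $\ZZ[t]_{(p)}$ shows that $p^{\lceil\epsilon n^{2d}\rceil}$ divides $\Delta$. This can happen for only $O(n)$ primes $p\geq n$. By the prime number theorem, for large $n$ there is a prime $p$ in the stated range for which it does not happen, and which does not divide $h$.

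For this prime, writing $a$ for the rank of $A$ over $A_0$, we have
\[
\dim_{\FF_p(t)}C_n\otimes_{A_0}\FF_p(t)\leq a\epsilon n^{2d}+\epsilon n^{2d}\leq 2a\epsilon n^{2d}.
\]
The ring $A\otimes_{A_0}\FF_p(t)$ is a product of fields of total degree $a$. Over one of these fields, $C_n$ therefore has dimension at most $2\epsilon n^{2d}$. The same bound holds at a general closed point of the corresponding component of $\Spec(A/pA)$.
\end{proof}

Fix a large $n\in\cN$ and a homomorphism $A\to k$ as in Lemma~\ref{primes}. We may assume that $p>2n$ and that $p$ exceeds every $n_j$. Then the $P_j$ commute with $p$th powers. Let
\[
\Lambda\subseteq\End_{\Bb^p}(\Bb)
\]
be the subring generated by $\Bb$ and the $P_j$. The $\Lambda$-submodules of $\Bb$ are ideals, and $\m^{[p]}$ is one of them.

\begin{lemma}\label{simple}
The $\Lambda$-module $\Bb/\m^{[p]}$ has a composition factor $M$ with $\dim_kM\geq N/3$.
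\end{lemma}
\begin{proof}
For a $\Lambda$-submodule $\fa\subseteq\Bb$, set
\[
\phi(\fa)=\dim\Bb/(\fa+\m^{2n+1}),\qquad \psi(\fa)=\dim\Bb/(\fa+\m^{n+1}).
\]
These numbers count the monomials $z^\gamma$ of degree at most $2n$ and $n$, respectively, that lie outside one monomial ideal, namely an initial ideal of the tangent cone of $\Bb/\fa$. The map $\gamma\mapsto\lfloor\gamma/2\rfloor$ is at most $2^m$-to-one, so $\phi(\fa)\leq2^m\psi(\fa)$.

Let $V\subseteq k^N$ consist of those $\lambda$ with $\sum\lambda_if_i\in\fa+\m^{2n+1}$. Then $\dim V\geq N-\phi(\fa)$. An $n$-word has order at most $n$ and preserves $\fa$, so it sends $\fa+\m^{2n+1}$ into $\fa+\m^{n+1}$. Hence the surjection
\[
(\Bb/\m^{n+1})^N=\Hom_k(k^N,\Bb/\m^{n+1})\longrightarrow\Hom_k\big(V,\Bb/(\fa+\m^{n+1})\big)
\]
kills every vector $(Wf_1,\dots,Wf_N)$. Lemma~\ref{primes} gives $\psi(\fa)\dim V\leq2\epsilon n^{2d}$. By \eqref{epsilon},
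\[
\phi(\fa)\big(N-\phi(\fa)\big)\leq2^{m+1}\epsilon n^{2d}<\tfrac29N^2.
\]
Therefore $\phi$ takes no value in the interval $[N/3,\,2N/3]$.

We have $\phi(\Bb)=0$. Since $p>2n$, semicontinuity gives
\[
\phi(\m^{[p]})=\dim\Bb/\m^{2n+1}\geq\ell(R/\m^{2n+1})\geq N.
\]
A composition series from $\Bb$ to $\m^{[p]}$ thus has consecutive terms $\fa\supset\fb$ with $\phi(\fb)-\phi(\fa)\geq N/3$. Take $M=\fa/\fb$, whose dimension is at least $\phi(\fb)-\phi(\fa)$.
\end{proof}

The ring $\Bb$ is torsion-free of rank $p^d$ over the normal domain $\Bb^p$. Each $E\in\Lambda$ therefore has a trace $\tr(E)\in\Bb^p$.

\begin{lemma}\label{unit}
If $n$ is large enough, there are $E_0,\dots,E_{2p-1}\in\Lambda$ such that
\[
\tr(E_0\,g\,E_1\,g\cdots g\,E_{2p-1})\notin\m.
\]
\end{lemma}
\begin{proof}
Let $M$ be as in Lemma~\ref{simple} and let $a=\dim M$. We have $a\geq cn^d/3$ and $p^{d-1}\leq2^{d-1}n^{d-1/d}$. So for large $n$,
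\[
a>\mu(1+\deg g)\,p^{d-1}.
\]
A subquotient of $\Bb/\m^{[p]}$ that is killed by $g$ has dimension at most
\[
\dim\Bb/(\m^{[p]},g)\leq\mu\dim k[x]/(x_1^p,\dots,x_d^p,g)\leq\mu(\deg g)\,p^{d-1}.
\]
The last inequality follows by replacing $g$ with its initial monomial. Thus the two-sided ideal $J=\Lambda g\Lambda$ acts nontrivially on $M$.

Let $C$ be the completion of $\Bb^p$ at $\m\cap\Bb^p$, which is a normal local domain, and use a hat for $-\otimes_{\Bb^p}C$. The finite $C$-algebra $\widehat\Lambda$ is semiperfect, and $\End_k(M)$ is a factor of its semisimple quotient. Lift the diagonal matrix units of this factor to $a$ orthogonal idempotents of $\widehat\Lambda$. They are nonzero endomorphisms of a torsion-free $C$-module of rank $p^d$. One of them, say $e$, therefore has rank between $1$ and $p^d/a<p$. Its trace equals its rank, so it is a unit.

The ring $e\widehat\Lambda e$ is local, and $\widehat J$ maps onto $\End_k(M)$. Hence $e\widehat Je$ contains a unit of $e\widehat\Lambda e$, and $e\in\widehat J$. Then $e\in\widehat J^{\,2p-1}$, so the ideal $\tr(J^{2p-1})$ of $\Bb^p$ is not contained in $\m$. Since $J^{2p-1}$ is additively spanned by products of the stated form, we are done.
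\end{proof}

It remains to turn this trace into a vector field. Let $Z$ be a smooth $k$-variety, and let $\cD_Z$ be its sheaf of crystalline differential operators, which is generated by $\cO_Z$ and the vector fields. We recall the following from \cite[1.3.2, 2.2.3]{BMR}. The $p$-curvature $\xi\mapsto\xi^p-\xi^{[p]}$ is additive and $p$-linear, and it identifies the center of $\cD_Z$ with the symmetric algebra over $\cO_Z^p$ of the Frobenius twist of the tangent sheaf. Moreover, $\cD_Z$ is an Azumaya algebra over its center.

In \'etale coordinates the center is $\cO_Z^p[\partial_i^p]$, and the $p$-curvature of $\sum a_i\partial_i$ is $\sum a_i^p\partial_i^p$. So the center is canonically graded, and every section of degree one is the $p$-curvature of a unique vector field.

We also need a formula for the reduced trace $\Trd$. Write $\one=(1,\dots,1)$. For $f\in\cO_Z$ and $0\leq\alpha_i<p$, the operator $f\partial^\alpha$ acts on $\cO_Z$ over $\cO_Z^p$ with trace
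\begin{equation}\label{trace}
\tr(f\partial^\alpha)=
\begin{cases}
\partial^{(p-1)\one}(f)&\text{if }\alpha=(p-1)\one,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
To check this, reduce to one variable and $f=y^b$ with $0\le b<p$. There is no diagonal entry unless $b=\alpha$, and then the trace is $\sum_{i\in\FF_p}i(i-1)\cdots(i-\alpha+1)$, which vanishes for $\alpha<p-1$ and equals $(p-1)!$ for $\alpha=p-1$. The Azumaya algebra is split by adjoining $p$th roots $\lambda_i$ of the central elements $\partial_i^p$ and letting $\partial_i$ act on $\cO_Z$ as $\partial_i+\lambda_i$. Hence the right side of \eqref{trace} also computes $\Trd(f\partial^\alpha)$.

\begin{lemma}\label{vectorfield}
Let $t\colon Z\to\mathbb{A}^1_k$ be a smooth morphism, with fiber $Z_0$ over $0$. Let $\theta$ be a vector field on $Z$, and put $g=\theta(t)$. Let $E_0,\dots,E_{2p-1}$ be global sections of the subsheaf of $\cD_Z$ generated by $\cO_Z$ and the vector fields that kill $t$. Then there is a global vector field $\xi$ on $Z$ such that
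\[
\xi(t)^p|_{Z_0}=-\tr\big(E_0\,g\,E_1\,g\cdots g\,E_{2p-1}\big),
\]
where the trace is that of the action on $\cO_{Z_0}$ over $\cO_{Z_0}^p$.
\end{lemma}
\begin{proof}
Consider the global operator
\[
Q=t^{p-1}E_0\,\theta\,E_1\,\theta\cdots\theta\,E_{2p-1},
\]
and let $\xi$ be the vector field whose $p$-curvature is the degree one part of $\Trd(Q)$.

We compute $\xi(t)$ in \'etale coordinates $t,y_1,\dots,y_d$. Call an operator \emph{vertical} if it does not involve $\partial_t$. The $E_i$ and $\theta-g\partial_t$ are vertical, and so is the commutator of $\partial_t$ with a vertical operator. Hence
\[
Q=\sum_{j=0}^{2p-1}Q_j\partial_t^{\,j},\qquad
Q_{2p-1}=t^{p-1}E,\qquad E=E_0\,g\,E_1\cdots g\,E_{2p-1},
\]
with all $Q_j$ vertical. Let $u$ be the coefficient of $\partial_y^{(p-1)\one}$ in $E$.

The reduced trace is linear over the center. By \eqref{trace}, the only term of $Q$ that contributes to the coefficient of $\partial_t^p$ in the degree one part of $\Trd(Q)$ is $t^{p-1}u\,\partial_y^{(p-1)\one}\partial_t^{2p-1}$. Thus
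\[
\xi(t)^p=\partial_t^{p-1}\big(t^{p-1}\,\partial_y^{(p-1)\one}(u)\big).
\]
At $t=0$ this equals $(p-1)!\,\partial_y^{(p-1)\one}(u)|_{Z_0}$. The elements $\partial_{y_i}^p$ act as zero on $\cO_{Z_0}$, so \eqref{trace} identifies this expression with $-\tr(E)$.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\partial$ is a derivation of $K$, then $\partial|_A=\sum\partial(t_i)\,\partial/\partial t_i$. It therefore suffices to show that each $\ob(\partial/\partial t_i)$ vanishes in $T\otimes_{B_A}R$. We treat $i=1$ and write $o=\ob(\partial/\partial t_1)$.

Let $s\colon A\to k$ be the homomorphism fixed above. The equations $t_i=s(t_i)$ for $i\geq2$ cut out a smooth curve $Y$ in $\Spec(A\otimes k)$, with \'etale coordinate $t=t_1-s(t_1)$. Shrink $Y$ to an affine neighborhood of $s$ on which $t$ has no other zero. Let $Z$ be the locus where $\Spec(B_A)\times_{\Spec A}Y$ is smooth over $Y$. Then $Z_0$ is the smooth locus of $\Spec(\Bb)$.

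Since $g\cdot o=0$, the derivation $g\,\partial/\partial t_1$ extends to $B_A$. This extension induces a vector field $\theta$ on $Z$ with $\theta(t)=g$. The $P_j$ are $A$-linear and have order less than $p$, so they define vertical sections of $\cD_Z$. Every element of $\Bb$ lifts to a function on $Z$. Hence every element of $\Lambda$ is induced by a global vertical section of $\cD_Z$.

Lemmas~\ref{unit} and~\ref{vectorfield} now give a vector field $\xi$ on $Z$. Since $\Bb$ is normal, we have $\Gamma(Z_0,\cO_{Z_0})=\Bb$, so $\xi$ restricts to a derivation $B_A\to\Bb$. On $A$ this derivation equals $b\,\partial/\partial t_1$, where $b=\xi(t)|_{Z_0}$ does not lie in $\m$. Thus $b$ kills the image of $o$ in $T\otimes_Ak$.

Let $\mathfrak{c}\subseteq B_A$ be the annihilator of $o$. By condition (3), the injection $B_A/\mathfrak{c}\to T$ remains injective after tensoring with $k$. Therefore $b\in\mathfrak{c}\Bb$, and $\mathfrak{c}$ is not contained in $(z)$. An element of $\mathfrak{c}$ with nonzero constant term in $A\subseteq K$ is a unit of $R$. So $o$ vanishes in $T\otimes_{B_A}R$.
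\end{proof}

\section{Applications}

In this section we work over $\CC$. We say that a singularity is \emph{defined over $\Qbar$} if it is analytically isomorphic to the germ of a variety defined over $\Qbar$ at a point with coordinates in $\Qbar$. There are countably many such singularities.

For a point $y$ of a variety $X$, let $r(y)$ be the dimension of the subspace of the Zariski tangent space at $y$ spanned by germs of vector fields. Algebraic and holomorphic vector fields give the same number. The set $X^{\leq r}=\{y\mid r(y)\leq r\}$ is Zariski closed, and is defined over any field of definition of $X$. Following Saito \cite{Saito}, we call $X$ \emph{holonomic} if $\dim X^{\leq r}\leq r$ for all $r$, and we call a germ holonomic if it has such a neighborhood. We will use the fact that a holomorphic vector field on a complex space has a local flow by isomorphisms. In particular, vector fields vanish at isolated singular points, and isolated singularities are holonomic.

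\begin{lemma}\label{holonomic}
Let $X$ be a variety and let $y\in X$ be a point at which $X$ is holonomic.
\begin{enumerate}
\item If $X$ is defined over $\Qbar$, then $(X,y)$ is defined over $\Qbar$.
\item If $X$ is holonomic everywhere, then its points have finitely many analytic types.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=r(y)$ and let $\Sigma=X^{\leq r}\smallsetminus X^{\leq r-1}$. The flows of $r$ vector fields that are independent at $y$ sweep out an $r$-dimensional submanifold through $y$, along which all germs of $X$ are isomorphic. This submanifold lies in $\Sigma$, which has dimension at most $r$ near $y$. It therefore contains a nonempty open subset of the smooth locus of $\Sigma$, and it is a neighborhood of $y$ in $\Sigma$ if $y$ is a smooth point of $\Sigma$.

For (1), note that $\Qbar$-points are dense in the smooth locus of $\Sigma$. For (2), the analytic type is locally constant on this smooth locus, which has finitely many connected components, and every point of $\Sigma$ has the type of a smooth point.
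\end{proof}

\begin{theorem}[Descent to the algebraic numbers]\label{descent}
Let $X=\Spec(B)$ be a normal complex variety and let $x$ be a closed point with $\sdiff(\cO_{X,x})>0$.
\begin{enumerate}
\item The germ $(X,x)$ is analytically isomorphic to the germ, at some complex point, of a variety defined over $\Qbar$.
\item If $(X,x)$ is holonomic, for example isolated, then it is defined over $\Qbar$.
\item If $B$ is positively graded with $B_0=\CC$ and $x$ is the vertex, then $B\cong B'\otimes_{\Qbar}\CC$ as graded rings for some graded $\Qbar$-algebra $B'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Present $B$ as $\CC[z]/(F_1,\dots,F_l)$ with $x$ at the origin. Choose a smooth $\Qbar$-algebra $A\subseteq\CC$, with \'etale coordinates $t_1,\dots,t_r$, over which the $F_i$ are defined and $B_A$ is flat with integral geometric fibers. We obtain a family $\mathcal{X}\to Y$ of complex varieties, where $Y=\Spec(A\otimes_{\Qbar}\CC)$. Its fiber over the point $b$ given by the inclusion $A\subseteq\CC$ is $X$.

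Each $\partial/\partial t_i$ extends to a derivation of $\CC$, and hence to $\cO_{X,x}$ by Theorem~\ref{main}. By faithful flatness, its obstruction class vanishes over the localization of $B_A$ at the prime $(z)$. So there are vector fields on $\mathcal{X}$, defined near $(x,b)$, that lift the $\partial/\partial t_i$. Their flows identify $(X,x)$ with a germ of the fiber over any $b'$ close to $b$. We may take $b'$ to be a $\Qbar$-point, which proves (1). Holonomicity is an analytic condition, so (2) follows from (1) and Lemma~\ref{holonomic}.

For (3), take the $z_i$ and the $F_i$ to be homogeneous. The annihilator of each obstruction class is then a homogeneous ideal not contained in $(z)$, so it contains a nonzero element of $A$. After localizing $A$, each $\partial/\partial t_i$ lifts to a derivation of $B_A$, which we may take to have degree zero. These lifts define connections on the graded pieces of $B_A$, regarded as vector bundles on $Y$, and the connections are compatible with multiplication. Parallel transport along a path from $b$ to a $\Qbar$-point is the required isomorphism.
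\end{proof}

\begin{corollary}
Let $V$ be a normal complex projective variety that is not defined over $\Qbar$. For every ample line bundle $L$ on $V$, the section ring $\bigoplus_{j\geq0}H^0(V,L^j)$ has differential signature zero at its vertex.
\end{corollary}
\begin{proof}
The section ring is normal, and $V$ is its Proj. Apply Theorem~\ref{descent}(3).
\end{proof}

We turn to direct summands. The next lemma is a form of a theorem of \cite{BJNB}. We include the short proof because we apply it to extensions that are not local.

\begin{lemma}\label{positive}
Let $R\subseteq S$ be finitely generated $K$-algebras, with $R$ a domain of dimension $d\geq1$ and $S$ regular. If there is an $R$-linear map $\rho\colon S\to R$ with $\rho(1)=1$, then $\sdiff(R_\m)>0$ for every maximal ideal $\m$.
\end{lemma}
\begin{proof}
The map $\rho$ kills each connected component of $S$ that is a torsion $R$-module, so we may discard these components. Let $x_1,\dots,x_d\in R$ be algebraically independent. By B\'ezout's theorem there is an integer $C$ such that every nonzero $F\in K[x]$ of degree at most $n$ has multiplicity at most $Cn$ at every closed point of $\Spec(S)$. Since $S$ is smooth, the ideal $D^{Cn}_S\cdot F$ is then the unit ideal, and $\delta F=1$ for some $\delta\in D_S^{Cn}$. The operator $\rho\circ\delta|_R\in D_R^{Cn}$ also sends $F$ to $1$. Hence $\ell(R_\m/\m^{\lr{Cn+1}})\geq\binom{n+d}{d}$.
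\end{proof}

\begin{theorem}\label{summands}
Let $R\subseteq S$ be finitely generated $\CC$-algebras, with $R$ a domain and $S$ regular, such that $R$ is a direct summand of $S$. Then $X=\Spec(R)$ is holonomic, its closed points have finitely many analytic types, and each of these types is defined over $\Qbar$.
\end{theorem}
\begin{proof}
The ring $R$ is normal, as it is a direct summand of a normal ring. By Lemma~\ref{positive}, Theorem~\ref{descent}(2), and Lemma~\ref{holonomic}(2), it is enough to prove that $X$ is holonomic. For this we show that $r(y)\geq r$ at a general point $y$ of any $r$-dimensional subvariety $V(\p)$. We may assume that $\p\neq0$.

Choose $t_1,\dots,t_r\in R$ that map to a transcendence basis of $R/\p$, and let $K$ be an algebraic closure of $\CC(t_1,\dots,t_r)$. Then $R\otimes_{\CC[t]}K$ is a product of normal domains and is a direct summand of the regular $K$-algebra $S\otimes_{\CC[t]}K$. Let $R'$ be its localization at a maximal ideal over $\p$. By Lemma~\ref{positive}, $R'$ has positive differential signature over $K$. Theorem~\ref{main} therefore extends each $\partial/\partial t_i$ to $R'$.

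Since $R'$ is faithfully flat over $R_\p$, we have $\Der_\CC(R,R')=\Der_\CC(R)\otimes_RR'$, and it follows that the map
\[
\Der_\CC(R)_\p\to R_\p^r,\qquad\xi\mapsto(\xi t_1,\dots,\xi t_r)
\]
is surjective. Thus $r(y)\geq r$ at a general point of $V(\p)$.
\end{proof}

\begin{remark}\label{limits}
\begin{enumerate}
\item We do not know whether every normal singularity with positive differential signature is holonomic. If so, Theorem~\ref{descent}(2) would give countability with no further hypothesis. The proof of Theorem~\ref{summands} shows that it would suffice to know that positivity passes to generic transversal slices.
\item Theorem~\ref{descent} does not say that a singularity with positive differential signature has no deformations. Nor does it apply to those members of a nontrivial family that happen to be defined over $\Qbar$.
\item It is natural to ask whether, for fixed $d$ and $\epsilon>0$, only finitely many normal complex singularities of dimension $d$ satisfy $\sdiff\geq\epsilon$.
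\end{enumerate}
\end{remark}

\section{Examples}\label{examples}

We close with a direct use of Theorem~\ref{main}, an example showing the need for normality, and a comparison with F-signature.

\begin{example}
Let $f=xy(x+y)(x+\lambda y)$ with $\lambda\in\CC$ transcendental, and let $R$ be the local ring at the origin of the terminal threefold $uv=f$. Choose a derivation $\partial$ of $\CC$ with $\partial\lambda=1$. Up to sign, its obstruction class is $xy^2(x+y)$ modulo $(f_x,f_y)$.

If this class were zero, a linear vector field would send $f$ to $xy^2(x+y)$. Such a vector field is tangent to three lines, so it is a multiple of the Euler field and sends $f$ to a multiple of $f$. This is a contradiction. Hence $\sdiff(R)=0$, and $R$ is not a local ring of a direct summand of a finitely generated regular $\CC$-algebra.

In positive characteristic the same equation, with $\lambda\neq0,1$, defines a strongly F-regular ring, which has positive differential signature by \cite[Theorem~5.17]{BJNB}. So countability fails over uncountable fields of positive characteristic.
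\end{example}

\begin{example}
For a two-dimensional subspace $W$ of $t^5\CC[t]/t^{10}\CC[t]$, let $R_W$ be the local ring at the origin of $\CC+W+t^{10}\CC[t]$. For $j\geq0$, the operator
\[
\delta_j=t^{-j}\prod_{0\leq i<j+10,\ i\neq j}(t\partial_t-i)
\]
has order $j+9$ and maps $\CC[t]$ into $\CC+t^{10}\CC[t]$. The value $(\delta_jf)(0)$ is a nonzero multiple of the coefficient of $t^j$ in $f$. Thus every element of $\m^{\lr{n}}$ is divisible by $t^{n-9}$, and $\sdiff(R_W)\geq1$.

The subspaces $W$ form a Grassmannian of dimension six, on which the changes of the coordinate $t$ act through a group of dimension five. The rings $R_W$ therefore have uncountably many analytic types, and Theorem~\ref{descent}(2) fails without normality.
\end{example}

\begin{example}
Jeffries and Smirnov \cite{JS} also asked whether the differential signature is always at most the F-signature in positive characteristic. It is not. Let $R$ be the toric threefold spanned by the monomials $x_1^ax_2^by_1^cy_2^e$ with $4(a+b)=c+e$. There are $(j+1)(4j+1)$ such monomials with $a+b=j$, and each has total degree $5j$.

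By the toric formula of \cite[Theorem~7.4]{BJNB}, the differential signature is computed by counting the monomials of total degree less than $n$. By \cite{VonKorff}, the F-signature is computed by counting those with all exponents less than $q$. This gives
\[
\sdiff(R)=3!\int_0^{1/5}4j^2\,dj=\frac{8}{125}
\;>\;\frac1{16}=\int_0^{1/2}j\min(4j,\,2-4j)\,dj=\operatorname{s}(R).
\]
\end{example}

\end{document}
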